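\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\begin{document}
\title{Finite-length Gaussian law for the transfer matrix of disordered conductors with transverse structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $T$ be the transfer matrix of a disordered conductor with $N$ channels. The eigenvalues $\Gamma_m$ of $\ln TT^\dagger$ are known to become Gaussian if the length $L$ goes to infinity at fixed $N$. We prove a form of this law which holds at finite $L$ and for all $N$. For wires with white noise disorder which are coupled along a connected graph of diameter $D$, each normalized linear combination of the $\Gamma_m$ lies within a Wasserstein distance of order $D\ln^3(N+L)$ of its Gaussian approximation. Isotropy, weak disorder and a separation of the $\Gamma_m$ are not required. It follows that the variance of $\Gamma_n-\Gamma_m$ is controlled by the gap between the corresponding Lyapunov exponents. For the model of Mello and Tomsovic with on-wire backscattering we deduce that the conductance is log-normal beyond a length which is polynomial in $N$, and that the covariance matrix of a bar in three or more dimensions does not become diagonal in the thermodynamic limit.
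\end{abstract}
\maketitle

\section{Introduction}

Phase coherent transport through a conductor with $N$ channels and length $L$ is encoded in its transfer matrix $T$. We consider the orthogonal symmetry class. The eigenvalues of $TT^\dagger$ are then $e^{\pm\Gamma_m}$ with $0\le\Gamma_1\le\cdots\le\Gamma_N$, and the conductance is $g=\sum_m\cosh^{-2}(\Gamma_m/2)$. For isotropic scattering the distribution of $\Gamma=(\Gamma_1,\ldots,\Gamma_N)$ obeys the Dorokhov-Mello-Pereyra-Kumar (DMPK) equation \cite{Dor82,MPK}. If the cross-section has a structure \cite{Dor83,MT,CB}, the eigenvalues are in general coupled to the eigenvectors and much less is known.

For such conductors Endesfelder \cite{End}, extending work of Dorokhov \cite{Dor83} and of Kree and Schmid \cite{KS}, found that $\Gamma$ is distributed for $L\to\infty$ like a Gaussian vector $G$ with
\begin{equation}\label{Gauss}
\langle G_m\rangle=2\alpha_mL,\qquad \operatorname{cov}(G_m,G_n)=2\cA_{mn}L .
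\end{equation}
He expressed the Lyapunov exponents $\alpha_m$ and the matrix $\cA$, which we take to be symmetric, through the stationary distribution of the eigenvectors. His derivation supposes that the $\Gamma_m$ are widely separated and that the Fokker-Planck operator of the eigenvectors has a spectral gap and complete eigenfunctions. It does not say how long a conductor of given width has to be. In view of numerical data \cite{MK} he also raised the possibility that $\cA$ becomes diagonal in the thermodynamic limit.

At fixed $N$ the theory is well developed. The central limit theorem \cite{Tut,BQ} and the nondegeneracy of its covariance \cite{GG} are established, and there are Berry-Esseen bounds under weak moment conditions \cite{LeP,XGL,CSXZ}. The constants in these bounds depend on the model, and hence on $N$, in an unspecified way. Gaussian laws for growing $N$ are known for products of Gaussian matrices \cite{HP} and for the unitary DMPK ensemble \cite{WW}, both of which are isotropic. Other estimates with explicit dependence on $N$ concern matrices with independent entries \cite{HJ} or full random blocks \cite{Dro}. We know of no such Gaussian law for locally coupled wires, where only of order $N$ noise sources drive a group of dimension $2N^2+N$.

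In this paper we obtain one. Let the wires be coupled along a connected graph of diameter $D$, and let the couplings be bounded in terms of a parameter $\kappa$ as specified below. Then for $L\ge1$
\begin{equation}\label{intro}
\big|\langle h(c\cdot\Gamma)\rangle-\langle h(c\cdot G)\rangle\big|\le C_\kappa\,D\,\ln^3(N+L)
\end{equation}
for all $c$ with $\sum_m|c_m|\le1$ and all functions $h$ with $|h'|\le1$. Thus the Gaussian law holds as soon as the fluctuations which it predicts exceed the width of the sample by a logarithmic factor. The result covers both the Hamiltonian model and the transfer matrix model of Ref.~\cite{End}, at any disorder strength. It also covers wires with non-random hopping and purely diagonal white noise.

Section~\ref{Smod} defines the models and the single condition which the proof needs. In Sec.~\ref{Sjoin} we show that the $\Gamma_m$ of two conductors in series add up, apart from an error of order $D\ln N$. This is the central step. Section~\ref{Sdist} derives from it Eq.~(\ref{intro}), a joint version, a Berry-Esseen bound, and an inequality between $\cA$ and the Lyapunov spectrum. In Sec.~\ref{SMT} we specialize to the Mello-Tomsovic model and take up the question of the diagonal form.

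Technical estimates are collected in the appendices. Appendix~\ref{Abr} verifies the condition of Sec.~\ref{Smod}, Appendix~\ref{Amal} bounds the response of a short segment to a change of its disorder, Appendix~\ref{Amom} proves a moment inequality, and Appendix~\ref{Avar} gives a lower bound for $\cA$. Throughout, $C$ denotes absolute constants and $C_\kappa$ constants which depend only on $\kappa$. Their values may change from line to line. We write $\|y\|_p=\langle|y|^p\rangle^{1/p}$ for random numbers. For matrices, $\|Z\|$ is the operator norm, $(y,Z)=\tr y^TZ$, and $|Z|^2=(Z,Z)$.

\section{White noise models and the bracket condition}\label{Smod}

In a real basis $T$ is a symplectic $2N\times2N$ matrix, $T^TJT=J$, so that $\|T^{-1}\|=\|T\|$. Let $\mathfrak g$ be the symplectic Lie algebra. A white noise model is a Stratonovich equation
\begin{equation}\label{SDE}
dT_x=X_0T_x\,dx+\sum_{a=1}^{\nu}X_aT_x\circ dB_a(x),\qquad T_0=1,
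\end{equation}
with $X_0,\ldots,X_\nu\in\mathfrak g$ and independent Brownian motions $B_a$. Put $\cD_bZ=[Z,X_b]$. We characterize the model by an integer $r\ge1$ and a number
\begin{equation}\label{Lambda}
\Lambda\ge\max\Big\{4,\;2N,\;\nu+1,\;r,\;\|X_0\|+\sum_{a\ge1}\|X_a\|^2\Big\}.
\end{equation}
Our only assumption is that for every $y\in\mathfrak g$ with $|y|=1$ there are $n\le r$, indices $b_1,\ldots,b_n\ge0$, and $a\ge1$ such that
\begin{equation}\label{bracket}
|(y,\cD_{b_1}\cdots\cD_{b_n}X_a)|\ge\Lambda^{-r}.
\end{equation}
This is a quantitative form of H\"ormander's condition \cite{Hor}.

Two families of examples are of interest. In both, $N\ge2$ wires sit on the vertices of a connected graph of diameter $D$, and $0<\kappa\le1$.

The first is the Hamiltonian model
\begin{equation}\label{Ham}
H_{ij}=-\delta_{ij}\partial_x^2+V^0_{ij}+V_{ij}(x),\qquad
\langle V_{ij}(x)V_{i'j'}(x')\rangle=U_{ij}\delta(x-x')(\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'})
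\end{equation}
at energy $k_F^2$. The matrix $V^0$ is real, symmetric and non-random, $V$ is Gaussian with zero mean, and both vanish in the leads. Reference~\cite{End} has $V^0=0$. We require $U_{jj}\ge\kappa$ on every wire, and $U_{ij}\ge\kappa$ or $|V^0_{ij}|\ge\kappa$ on every edge. The numbers $U_{ij}$, $|V^0_{ij}|$, $k_F$ and $1/k_F$ are at most $1/\kappa$. The propagator of $q=k_F^{1/2}\psi$ and $p=k_F^{-1/2}\partial_x\psi$ obeys Eq.~(\ref{SDE}). It differs from the transfer matrix of the wave amplitudes by unitary factors, which do not affect $\Gamma$.

The second is the model of Mello and Tomsovic \cite{MT}. For $z=q+ip\in\mathbb C^N$ it reads $dz/dx=\gamma^{11}z+\gamma^{12}z^*$. Here $\gamma^{11}$ is anti-Hermitian, $\gamma^{12}$ is symmetric, and the two are independent white noises of zero mean with
\begin{align}\label{MTmod}
\langle\gamma^{11}_{ij}(x)\gamma^{11\,*}_{i'j'}(x')\rangle&=\frac{\delta_{ii'}\delta_{jj'}}{l^f_{ij}}\,\delta(x-x'),\nonumber\\
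\langle\gamma^{12}_{ij}(x)\gamma^{12\,*}_{i'j'}(x')\rangle&=\frac{\delta_{ii'}\delta_{jj'}+\delta_{ij'}\delta_{ji'}}{(1+\delta_{ij})\,l^b_{ij}}\,\delta(x-x'),
\qquad\langle\gamma^{12}_{ij}\gamma^{12}_{i'j'}\rangle=0 .
\end{align}
We require $1/l^b_{jj}\ge\kappa$ on every wire, $1/l^f_{ij}\ge\kappa$ on every edge, and $\sum_i(1/l^f_{ij}+1/l^b_{ij})\le1/\kappa$. The model of Chalker and Bernhardt \cite{CB} is of this type.

Appendix~\ref{Abr} shows that both families satisfy Eqs.~(\ref{Lambda}) and (\ref{bracket}) with
\begin{equation}\label{rD}
r\le CD,\qquad\Lambda=(2N/\kappa)^C .
\end{equation}

In the proofs it is convenient to measure lengths in units of $1/\Lambda$. This gives
\begin{equation}\label{units}
\|X_0\|+\sum_{a\ge1}\|X_a\|^2\le1,
\end{equation}
and Eq.~(\ref{bracket}) remains true with $\Lambda^3$ in place of $\Lambda$. The logarithms $\ln\Lambda$ and $\ln(\Lambda+L)$ grow by at most a factor of three, while $\alpha_mL$ and $\cA_{mn}L$ are unchanged. We use these units in Sec.~\ref{Sjoin}, in Sec.~\ref{Sdist} up to Eq.~(\ref{BE}), and in Appendices~\ref{Amal} and \ref{Amom}.

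\section{Two conductors in series}\label{Sjoin}

Let $T=T_1$ be the transfer matrix of a segment of unit length, and let $T'$ and $T''$ be arbitrary fixed symplectic matrices. We shall prove that for $t\ge0$
\begin{equation}\label{add}
\Prob\Big\{\max_m\big|\Gamma_m(T'TT'')-\Gamma_m(T')-\Gamma_m(T'')\big|>Cr(\ln\Lambda+t)\Big\}\le e^{-t}.
\end{equation}
We use the abbreviation $\Theta=\sup_{x\le1}\|T_x\|$. The inequalities of Doob and Gronwall, applied to $|T_x|^2$, give $\langle\Theta^2\rangle\le C\Lambda$.

The first step is algebraic. By the polar decompositions of $T'$ and $T''$, the product $T'TT''$ has the singular values of $a'Fa''$. Here $F=O'TO''$ with orthogonal symplectic $O'$ and $O''$, and $a'$, $a''$ are positive diagonal matrices. Their first $N$ entries are the numbers $e^{\Gamma_m/2}$ of $T'$ and $T''$ in decreasing order, and the others are at most one. Let $F_k$ be the upper left $k\times k$ block of $F$, where $k\le N$. The $k$th largest singular value $s_k$ of $a'Fa''$ satisfies
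\begin{equation}\label{sandwich}
\frac1{\|F_k^{-1}\|}\le\frac{s_k}{a'_ka''_k}\le\Theta+\Theta^2\|F_{k-1}^{-1}\|,
\end{equation}
where the last term is absent for $k=1$. The lower bound follows by restriction to the upper left block. For the upper bound, subtract from $F$ the matrix of rank $k-1$ which has the same first $k-1$ rows and columns. The remainder is a Schur complement, whose norm is bounded by the right hand side, and it is multiplied only by entries of $a'$ and $a''$ with index at least $k$.

We have $F_k=\cV^TT\cU$ with fixed $2N\times k$ matrices which have orthonormal columns and are isotropic, $\cU^TJ\cU=\cV^TJ\cV=0$. We have to bound $\|F_k^{-1}\|$ uniformly in $\cU$ and $\cV$. Note first that
\begin{equation}
\mu=\langle\ln^+\|F_k^{-1}\|\rangle<\infty .
\end{equation}
Indeed, by Eq.~(\ref{bracket}) and H\"ormander's theorem the span of $T\cU$ has a smooth density on the compact connected manifold of isotropic $k$-planes. If $\tilde\cU$ is an orthonormal frame of such a plane, $\det^2(\cV^T\tilde\cU)$ is a real analytic function on this manifold which does not vanish identically. Its logarithm is therefore integrable, and $\|F_k^{-1}\|\le\Theta/|\det\cV^T\tilde\cU|$.

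The idea is now that a large $\|F_k^{-1}\|$ would make $\ln|\det F_k|$ very sensitive to the disorder, whereas analyticity limits this sensitivity. We use a rotation which Kane \cite{Kane} employed for Gaussian polynomials. Let $B'_a$ be independent copies of the $B_a$. Write Eq.~(\ref{SDE}) in It\^o form, replace $B_a$ by $B_a\cos\theta+B'_a\sin\theta$, and call the solution at $x=1$ $T(\theta)$. The $n$th term of its iteration series is a polynomial in $\cos\theta$ and $\sin\theta$, with mean square norm at most $\Lambda C^n/n!$ for complex $|\theta|\le6$. By Cauchy's formula $T(\theta)$ is almost surely analytic for $|\theta|<5$, and $\langle\max_{|\theta|\le4}\|T(\theta)\|\rangle\le C\Lambda$. Put
\begin{equation}
\Delta(\theta)=\det\cV^TT(\theta)\cU,\qquad A=\ln\max_{|\theta|\le4}|\Delta(\theta)/\Delta(0)| .
\end{equation}
Then $\langle A\rangle\le CN(\ln\Lambda+\mu)$. By Jensen's formula $\Delta$ has at most $A/\ln2$ zeros $\theta_j$ in $|\theta|\le2$. Landau's lemma \cite{Tit} states that $|\Delta'/\Delta-\sum_j(\theta-\theta_j)^{-1}|\le C(1+A)$ for $|\theta|\le1$. Hence $\int_{-1}^1|\Delta'/\Delta|^{1/2}d\theta\le C(1+A)$. The pair $(B,B')$ is invariant in law under rotations, so the distribution of the integrand does not depend on the real angle $\theta$. We conclude that
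\begin{equation}\label{logder}
\big\langle|\Delta'(0)/\Delta(0)|^{1/2}\big\rangle\le CN(\ln\Lambda+\mu).
\end{equation}

We next calculate this derivative. Let $\Phi_xZ=T_x^{-1}ZT_x$. Variation of constants gives $\partial_\theta T(0)=T\Xi$ with $\Xi=\sum_a\int_0^1\Phi_xX_a\,dB'_a(x)\in\mathfrak g$. Therefore
\begin{equation}
\Delta'(0)/\Delta(0)=\tr\Pi\,\Xi,\qquad\Pi=\cU F_k^{-1}\cV^TT=\Pi^2 .
\end{equation}
Put $\Pi^\sharp=J^{-1}\Pi^TJ$ and $\Sigma=\Pi-\Pi^\sharp$. Then $\Sigma$ and $\Sigma^T$ belong to $\mathfrak g$, and $\tr\Pi\,\Xi=(\Sigma^T,\Xi)/2$. For given $B$ this is a Gaussian variable with zero mean and variance $\cC(\Sigma^T)/4$, where
\begin{equation}\label{Cform}
\cC(y)=\sum_{a\ge1}\int_0^1(y,\Phi_xX_a)^2\,dx .
\end{equation}
Equation~(\ref{logder}) thus becomes
\begin{equation}\label{Cup}
\langle\cC(\Sigma^T)^{1/4}\rangle\le CN(\ln\Lambda+\mu).
\end{equation}

Let $\lambda$ be the smallest eigenvalue of the quadratic form $\cC$ on $\mathfrak g$. Appendix~\ref{Amal} shows that for all integers $M\ge\Lambda^C$
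\begin{equation}\label{Clow}
\Prob\{\lambda<M^{-52r}\}\le1/M .
\end{equation}
The isotropy of $\cU$ and $T^T\cV$ implies $\Pi^\sharp\Pi=\Pi\,\Pi^\sharp=0$, and so $\Pi=(\Sigma+\Sigma^2)/2$. Moreover $|\Sigma|\ge1$ because $\Sigma\,\cU=\cU$, and $F_k^{-1}=\cU^T\Pi T^{-1}\cV$. It follows that
\begin{equation}\label{Fbound}
\|F_k^{-1}\|\le\Theta|\Sigma|^2\le\Theta\,\cC(\Sigma^T)/\lambda .
\end{equation}
We take logarithms, average, and use Eqs.~(\ref{Cup}) and (\ref{Clow}) with Jensen's inequality. The result is
\begin{equation}
\mu\le Cr\ln\Lambda+4\ln\big[1+CN(\ln\Lambda+\mu)\big].
\end{equation}
Since $\mu$ is finite, this forces $\mu\le Cr\ln\Lambda$.

The right hand side of Eq.~(\ref{Cup}) is therefore at most $C\Lambda^3$. By Markov's inequality the events $\Theta>M$ and $\cC(\Sigma^T)>M^8$ have probability at most $1/M$ each if $M\ge\Lambda^C$. Outside an event of probability $3N/M$, Eq.~(\ref{Fbound}) then gives $\|F_k^{-1}\|\le M^{61r}$ for all $k\le N$. With Eq.~(\ref{sandwich}) and $M=\lceil\Lambda^Ce^t\rceil$ this proves Eq.~(\ref{add}).

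An additional segment of length at most one changes each $\Gamma_m$ by no more than twice the logarithm of its norm. Hence Eq.~(\ref{add}) also holds for segments with lengths between one and two. Being uniform in $T'$ and $T''$, it holds conditionally on all the disorder outside the segment.

\section{The distribution of the transfer matrix at finite length}\label{Sdist}

Let $\sum_m|c_m|\le1$. For an interval $I$ let $Y_I$ be the value of $c\cdot\Gamma$ for the part of the conductor in $I$, and put $Y=Y_{[0,L]}$. Suppose that $I$ consists of a left part $I'$ and a right part $I''$, both of length at least one. We apply Eq.~(\ref{add}) to the last unit segment of $I'$, once with $I''$ attached and once without it. This gives
\begin{equation}\label{defect}
Y_I=Y_{I'}+Y_{I''}+\zeta,\qquad\Prob\{|\zeta|>Cr(\ln\Lambda+t)\}\le e^{-t},
\end{equation}
where $Y_{I'}$ and $Y_{I''}$ are independent. Approximate additivity of this kind was used for $2\times2$ matrices in Ref.~\cite{GKM}. What matters here is the size of $\zeta$.

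We begin with the mean $\mathcal M(L)$ and the standard deviation $S(L)$ of $Y$. By Eq.~(\ref{defect}), both
\[
|\mathcal M(L+L')-\mathcal M(L)-\mathcal M(L')|\quad\text{and}\quad\big|S(L+L')-\sqrt{S(L)^2+S(L')^2}\big|
\]
are at most $Cr\ln\Lambda$. Repeated doubling shows that $2^{-n}\mathcal M(2^nL)$ and $2^{-n/2}S(2^nL)$ converge to limits which lie within $Cr\ln\Lambda$ of $\mathcal M(L)$ and $S(L)$. The same inequalities at the lengths $2^nL$ and $2^nL'$ show that the first limit and the square of the second are additive in $L$. The square is nonnegative, and so is the first limit for each single $\Gamma_m$. Hence both are proportional to $L$. They are linear and quadratic in $c$ respectively, and thereby define $\alpha$ and $\cA$. With $\sigma^2=2c^T\cA c$ we have, for all $L\ge1$,
\begin{equation}\label{moments}
|\langle Y\rangle-2L\,c\cdot\alpha|\le Cr\ln\Lambda,\qquad|S(L)-\sigma\sqrt L|\le Cr\ln\Lambda .
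\end{equation}

From now on let $L\ge2$ and
\begin{equation}
K=r\ln(\Lambda+L),\qquad\epsilon=r\ln^3(\Lambda+L).
\end{equation}
Since $S(1)\le C\ln\Lambda$, Eq.~(\ref{moments}) implies $\sigma\le CK$. We denote centered variables by a bar. Appendix~\ref{Amom} shows that for $1\le|I|\le L$
\begin{equation}\label{fourth}
\|\bar Y_I\|_4\le C(\sigma\sqrt{|I|}+K).
\end{equation}

The full distribution is obtained by Stein's method, in the spirit of Refs.~\cite{BKR,Fis}. We treat two cases together. Either $Y$ is the number $c\cdot\Gamma$, or it is the whole vector $\Gamma$ and $\sigma^2=2\max_m\cA_{mm}$. Norms are taken componentwise and repeated component indices $i,j$ are summed. For a function $h$, let $h_n$ be the sum of the supremum norms of all its partial derivatives of order $n$.

If $\sigma^2L\le C_0K^2$, with $C_0$ a large absolute constant, Eq.~(\ref{moments}) shows that the averages of $h$ for $Y$ and for its Gaussian approximation differ by at most $Ch_1K$. This is all we need in that case. Otherwise we bisect $[0,L]$ repeatedly until the pieces have a length $\ell\in[\ell_0,2\ell_0)$, where $\ell_0=\max(1,K^2/\sigma^2)$. Then $K^2\le\sigma^2\ell\le CK^2$, and the number of levels is $n\le C\ln(\Lambda+L)$. Put $\xi_I=\bar Y_I$ for the smallest intervals. For a larger interval with halves $I'$ and $I''$ put $\xi_I=\bar Y_I-\bar Y_{I'}-\bar Y_{I''}$. Then $\bar Y=\sum_I\xi_I$, and $\|\xi_I\|_3\le CK$ by Eqs.~(\ref{defect}) and (\ref{fourth}). Define
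\begin{equation}
Z_I=\bar Y_I+\sum_{\tilde I\supsetneq I}\xi_{\tilde I},\qquad z_I=\sigma\sqrt{|I|}+nK .
\end{equation}
We have $\|Z_I\|_3\le Cz_I$, and $\bar Y-Z_I$ is independent of the disorder in $I$. For a smooth function $f$, Taylor's formula and H\"older's inequality give
\begin{align}
\langle\xi_{I,i}\,\partial_if(\bar Y)\rangle&=\langle\xi_{I,i}\,[\partial_if(\bar Y)-\partial_if(\bar Y-Z_I)]\rangle\nonumber\\
&=\langle\xi_{I,i}Z_{I,j}\,\partial_i\partial_jf(\bar Y)\rangle+O(f_3Kz_I^2).
\end{align}
We sum over $I$ and assign each pair of nested intervals to the larger one,
\begin{equation}
\sum_I\xi_{I,i}Z_{I,j}=\sum_I\eta_{I,ij},\qquad\eta_{I,ij}=\xi_{I,i}\bar Y_{I,j}+\bar Y_{I,i}\xi_{I,j}-\xi_{I,i}\xi_{I,j}.
\end{equation}
The average of this sum is $\langle\bar Y_i\bar Y_j\rangle$. Each $\eta_I$ is independent of $\bar Y-Z_I$, so its covariance with $\partial_i\partial_jf(\bar Y)$ is again $O(f_3Kz_I^2)$. There are at most $2L/\ell$ intervals, and therefore $\sum_Iz_I^2\le Cn^2\sigma^2L$. We arrive at
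\begin{equation}\label{Stein}
\big|\langle\bar Y_i\,\partial_if(\bar Y)\rangle-\langle\bar Y_i\bar Y_j\rangle\langle\partial_i\partial_jf(\bar Y)\rangle\big|\le Cf_3\,\epsilon\,\sigma^2L .
\end{equation}

Let $\bar G$ be the centered Gaussian with the covariance of $Y$. Stein's equation
\[
\langle\bar Y_i\bar Y_j\rangle\,\partial_i\partial_jf(y)-y_i\,\partial_if(y)=h(y)-\langle h(\bar G)\rangle
\]
has a solution with $f_3\le h_3/3$, and in the scalar case one with $f_3\le2h_1/S(L)^2$ \cite{CGS}. In the scalar case $S(L)\ge\sigma\sqrt L/2$ by the choice of $C_0$. By Eq.~(\ref{moments}), passing from the mean and variance of $Y$ to those of $c\cdot G$ costs at most $Ch_1K$. Hence
\begin{equation}\label{W1}
\big|\langle h(c\cdot\Gamma)\rangle-\langle h(c\cdot G)\rangle\big|\le C\,r\ln^3(\Lambda+L)\qquad\text{if }|h'|\le1 .
\end{equation}
Together with Eq.~(\ref{rD}) this is the bound (\ref{intro}).

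In the vector case put $S_0^2=2L\max_m\cA_{mm}$. By Eq.~(\ref{moments}) and polarization, the covariances of $\Gamma$ and $G$ differ by at most $CKS_0$ in each entry. Linear interpolation between the two sets of Gaussian parameters costs at most $C(h_1K+h_2KS_0)$. The joint distribution therefore obeys
\begin{equation}\label{joint}
|\langle h(\Gamma)\rangle-\langle h(G)\rangle|\le C\epsilon/S_0\qquad\text{if }h_n\le S_0^{-n}\text{ for }n=1,2,3 .
\end{equation}

For distribution functions we use a convolution argument of the type introduced by Mattner \cite{Mat}. Write $Y=Y'+Y''+\zeta$ for the two halves of the conductor. By Eq.~(\ref{W1}) and Kantorovich duality there are independent pairs $(Y',G')$ and $(Y'',G'')$ with $\|Y'-G'\|_1=\|Y''-G''\|_1\le C\epsilon$, where $G'$ and $G''$ are the Gaussians for length $L/2$. If $Y'+Y''$ and $G'+G''$ lie on different sides of a point $y$, then $|G'+G''-y|$ is at most $2|Y'-G'|$ or at most $2|Y''-G''|$. We integrate first over $G''$ in the former case and over $G'$ in the latter. Each event then has probability at most $C\epsilon/(\sigma\sqrt L)$. Finally $|\zeta|\le CK$ except with probability $1/L\le CK/(\sigma\sqrt L)$. Thus
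\begin{equation}\label{BE}
\sup_y\big|\Prob\{c\cdot\Gamma\le y\}-\Prob\{c\cdot G\le y\}\big|\le\frac{C\,r\ln^3(\Lambda+L)}{\sqrt{L\,c^T\cA c}} .
\end{equation}
Since $0\le\ln g+\Gamma_1\le\ln4N$, the same bound holds with $-\ln g$ in place of $\Gamma_1$.

We now return to the original unit of length, in which Eqs.~(\ref{moments}) and (\ref{W1})--(\ref{BE}) hold for all $L\ge2/\Lambda$. They remain valid at lengths where the Gaussians of different $\Gamma_m$ still overlap. The $\Gamma_m$ cannot cross, and this restricts $\cA$. Let $n>m$, $Y=(\Gamma_n-\Gamma_m)/2\ge0$, and $h(y)=\max(-y,0)$. Equation~(\ref{W1}) gives
\[
\sigma\sqrt{L/2\pi}\le(\alpha_n-\alpha_m)L+Cr\ln^3(\Lambda+L).
\]
We choose $L=r\ln^3\Lambda/(\alpha_n-\alpha_m+1/\Lambda)$. This is allowed, since $\langle|T_x|^2\rangle\le2Ne^{2\Lambda x}$ implies $\alpha_N\le\Lambda$. The outcome is
\begin{equation}\label{rigid}
\cA_{mm}+\cA_{nn}-2\cA_{mn}\le C\,r\,(\ln\Lambda)^3\,(\alpha_n-\alpha_m+1/\Lambda).
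\end{equation}

\section{The Mello-Tomsovic model as an application}\label{SMT}

We first connect $\alpha$ and $\cA$ with the stationary distribution of the eigenvectors. Reference~\cite{End} works with the simplified Langevin equations
\begin{equation}\label{Lang}
\frac{d\tilde\Gamma_m}{dx}=E_{mm}+E^*_{mm},\qquad\frac{du}{dx}=\gamma^{11}u+uP,\qquad E=u^\dagger\gamma^{12}u^*,
\end{equation}
where $u$ is unitary and $P$ is anti-Hermitian with $P_{mn}=E_{mn}$ for $m<n$ and $P_{mm}=i\operatorname{Im}E_{mm}$. The matrix $E-P$ is real and lower triangular. Hence these equations describe exactly the real Gram-Schmidt orthonormalization of $N$ solutions $z$, beginning with the last one. We take $\tilde\Gamma(0)=0$.

Regard $u(0)$ as an orthogonal symplectic matrix, and let $T''$ be its product with the diagonal matrix that has $\Gamma_m=m\tau$. Comparing the norms of exterior powers shows that $\Gamma(T_LT'')-\Gamma(T'')\to\tilde\Gamma(L)$ for $\tau\to\infty$. We apply Eq.~(\ref{add}) to the first segment of the conductor, once with $T''$ and once with the identity. Fatou's lemma then yields
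\begin{equation}\label{link}
\|\tilde\Gamma_m(L)-\Gamma_m(L)\|_2\le Cr\ln\Lambda .
\end{equation}
This justifies the simplified equations uniformly in $L$, and it identifies our $\alpha$ and $\cA$ with those of Ref.~\cite{End}. The process $u$ has a unique stationary distribution (Appendix~\ref{Avar}), and averages over it are denoted by $\langle\cdots\rangle_{st}$.

The It\^o drift of $\tilde\Gamma_1$ gives Dorokhov's formula \cite{Dor83,CB,End}
\begin{equation}\label{alpha1}
\alpha_1=\sum_{ij}\frac{\langle|u_{i1}|^2|u_{j1}|^2\rangle_{st}}{(1+\delta_{ij})\,l^b_{ij}}\ge\frac\kappa{2N},
\end{equation}
where we have kept the terms with $i=j$. On the other hand $d\langle|z|^2\rangle/dx=2\sum_{ij}\langle|z_j|^2\rangle/l^b_{ij}$ for every solution $z$, so that $\alpha_N\le1/\kappa$.

The sum of all $\tilde\Gamma_m$ involves only the symmetric unitary matrix $R=uu^T$. Equation~(\ref{Lang}) implies
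\begin{align}
\frac{dR}{dx}&=\gamma^{11}R+R\gamma^{11\,T}+\gamma^{12}-R\gamma^{12\,*}R,\label{Ric}\\
\frac d{dx}\sum_m\tilde\Gamma_m&=\tr(\gamma^{12}R^*)+\text{c.c.}\label{sum}
\end{align}
Because $\langle\gamma^{12}\gamma^{12}\rangle=0$, the It\^o drift of Eq.~(\ref{sum}) is the constant $\sum_{ij}1/l^b_{ij}$. The fluctuations come from the martingale part alone. This gives the sum rules
\begin{equation}\label{rules}
2\sum_m\alpha_m=\sum_{ij}\frac1{l^b_{ij}},\qquad\sum_{mn}\cA_{mn}=\sum_{ij}\frac{2\langle|R_{ij}|^2\rangle_{st}}{(1+\delta_{ij})\,l^b_{ij}} .
\end{equation}
By Eqs.~(\ref{MTmod}) and (\ref{Ric}) the It\^o drift of $R_{jj}$ is $-\Omega_jR_{jj}$, with
\[
\Omega_j=1/l^f_{jj}+\sum_i(1/l^f_{ij}+1/l^b_{ij})\le2/\kappa .
\]
The noise term $\gamma^{12}_{jj}$ of $R_{jj}$ is uncorrelated with its other noise terms. Stationarity of $\langle|R_{jj}|^2\rangle$ therefore requires $2\Omega_j\langle|R_{jj}|^2\rangle_{st}\ge1/l^b_{jj}$. Hence
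\begin{equation}\label{ext}
\sum_{mn}\cA_{mn}\ge\kappa^3N/4 .
\end{equation}

We can now say when the Gaussian law sets in. Appendix~\ref{Avar} proves that for every vector $c$
\begin{equation}\label{TUR}
c^T\cA c\ge\frac{2(c\cdot\alpha)^2}{\sum_mm\,\alpha_m}.
\end{equation}
With Eqs.~(\ref{alpha1}) and (\ref{rules}) this gives $\cA_{mm}\ge4\kappa\alpha_m^2/N^2\ge\kappa^3/N^4$. For $L\ge1$, Eq.~(\ref{BE}) then becomes
\begin{equation}\label{lng}
\sup_y\big|\Prob\{-\ln g\le y\}-\Prob\{G_1\le y\}\big|\le C_\kappa\frac{DN^2\ln^3(N+L)}{\sqrt L},
\end{equation}
and likewise for each $\Gamma_m$. The conductance is thus log-normal beyond a length which is polynomial in $N$, for every connected cross-section and at every fixed $\kappa$.

Finally consider a bar in $d$ dimensions whose cross-section is a cube of $N=W^{d-1}$ wires, and let $W\to\infty$ at fixed $\kappa$ and $d$. The constants may now depend on $d$. Summing Eq.~(\ref{rigid}) over neighboring indices gives
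\begin{equation}\label{neigh}
\sum_{m=1}^{N-1}(\cA_{mm}+\cA_{m+1,m+1}-2\cA_{m,m+1})\le C_\kappa W\ln^3W .
\end{equation}
Suppose that a diagonal matrix $\mathcal B$ reproduces all variances within a factor $\vartheta$, in the sense that $\mathcal B\le\cA\le\vartheta\mathcal B$ as quadratic forms. Then $\tr\mathcal B$ is at most the left hand side of Eq.~(\ref{neigh}), while $\vartheta\tr\mathcal B$ is at least the left hand side of Eq.~(\ref{ext}). Consequently
\begin{equation}\label{nondiag}
\vartheta\ge\frac{W^{d-2}}{C_\kappa\ln^3W}.
\end{equation}
For $d\ge3$ this diverges. No diagonal matrix approximates $\cA$ in the thermodynamic limit, not even within a constant factor.

The same inequalities can be stated in terms of correlations. Either two neighboring $G_m$ have a correlation coefficient above $1/2$, or Eq.~(\ref{neigh}) gives $\tr\cA\le C_\kappa W\ln^3W$. In the second case the off-diagonal elements carry all but a vanishing fraction of the variance of $\sum_m\Gamma_m$.

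\section{Conclusion}

Equations~(\ref{W1})--(\ref{BE}) turn the limiting distribution (\ref{Gauss}) into an approximation at finite length, with an error which is linear in the width up to logarithms. They need no information about the relaxation of the eigenvectors or the gaps of the Lyapunov spectrum. The inequality (\ref{rigid}) constrains $\cA$ in all models which satisfy the bracket condition. For the Mello-Tomsovic model with on-wire backscattering it excludes a diagonal limiting form in three and more dimensions, at weak and at strong disorder. A generalization of the DMPK equation to such bars must therefore retain correlations between the $\Gamma_m$ deep in the insulating regime.

Several questions remain. Equation~(\ref{nondiag}) concerns the matrix as a whole, and it does not exclude that each single correlation coefficient tends to zero slowly. It says nothing about strips, where $D$ is of order $N$. We have proved the lower bounds (\ref{ext}) and (\ref{TUR}) only for the Mello-Tomsovic model, and we do not expect the power of $N$ in Eq.~(\ref{lng}) to be optimal. Our method uses white noise along the wires and does not cover lattices which are discrete in that direction.

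\appendix

\section{Verification of the bracket condition}\label{Abr}

We identify $\mathfrak g$ with the quadratic forms in $q$ and $p$ under the Poisson bracket. Call a form elementary if it is a linear combination of brackets $\cD_{b_1}\cdots\cD_{b_n}X_a$ with $a\ge1$ and $n\le C$, whose coefficients have total modulus at most $(2N/\kappa)^C$. By the Jacobi identity, the bracket with an elementary form acts as a combination of products of at most $C$ operators $\cD_b$, with a bound of the same type on the coefficients. We claim that $q_j^2$, $q_jp_j$ and $p_j^2$ are elementary for every wire, and that $q_iq_j$ is elementary for every edge.

In the Mello-Tomsovic model the noise generators include multiples of $q_jp_j$, $p_j^2-q_j^2$ and, for edges, $p_jq_i-p_iq_j$. The claim follows from
\[
\{q_jp_j,\,p_j^2-q_j^2\}=2(p_j^2+q_j^2),\qquad\{q_j^2,\,p_jq_i-p_iq_j\}=2q_iq_j .
\]

In the Hamiltonian model they include a multiple of $q_j^2$, and one of $q_iq_j$ if $U_{ij}\ge\kappa$. The drift is $X_0=\frac12k_F\sum_jp_j^2+\frac12\sum_{ij}b_{ij}q_iq_j$ with $b=k_F-V^0/k_F$. We find $\{q_j^2,X_0\}=2k_Fq_jp_j$ and
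\begin{equation}
\{q_jp_j,X_0\}=k_Fp_j^2-b_{jj}q_j^2-q_j\sum_{i\ne j}b_{ij}q_i .
\end{equation}
The three terms are eigenvectors of $\{q_jp_j,\cdot\}$ with eigenvalues $2$, $-2$ and $-1$. Quadratic polynomials in this operator separate them. A further bracket with $q_ip_i$ extracts $b_{ij}q_iq_j$ from the last term. This proves the claim.

For distinct $i,j,l$ we have
\[
\{q_iq_j,p_j^2\}=2q_ip_j,\qquad\{q_ip_j,q_jq_l\}=-q_iq_l,\qquad\{q_ip_j,p_i^2\}=2p_ip_j .
\]
Following a shortest path, we obtain every quadratic monomial from an elementary form by at most $2D$ brackets with elementary forms. The monomials form an orthogonal basis of $\mathfrak g$ with norms at least one. Any unit vector $y$ thus has a scalar product of modulus at least $1/2N$ with one of them. This proves Eq.~(\ref{bracket}) with the values (\ref{rD}). Equation~(\ref{Lambda}) is immediate from the upper bounds on the couplings.

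\section{The response of a short segment}\label{Amal}

The form (\ref{Cform}) is a Malliavin covariance. Lower bounds for it in fixed dimension are classical \cite{KuS}. Equation~(\ref{Clow}) requires an exponent which is linear in $r$ and independent of $N$, so we give a direct proof. Let $s=1/M$, where $M\ge\Lambda^C$ with $C$ sufficiently large, and fix $y$ with $|y|=1$.

In It\^o form
\begin{equation}
d\Phi_x=\Phi_x\Big(\tilde\cD_0\,dx+\sum_{b\ge1}\cD_b\,dB_b\Big),\qquad\tilde\cD_0=\cD_0+\tfrac12\sum_{b\ge1}\cD_b^2 .
\end{equation}
Equation~(\ref{units}) gives $\|\tilde\cD_0\|\le2$, $\sum_{b\ge1}\|\cD_b\|^2\le4$, and $\sum_{a\ge1}|X_a|^2\le\Lambda$. Take $a$ from Eq.~(\ref{bracket}). For a word $w$ of length $|w|$ in the letters $\tilde\cD_0,\cD_1,\ldots,\cD_\nu$ put $c_w=(y,wX_a)$. Eliminating $\cD_0$ from Eq.~(\ref{bracket}) produces at most $\Lambda^r$ words of length at most $2r$. One of them has $|c_w|\ge\Lambda^{-2r}$.

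Now let $w$ maximize $\Lambda^{-|w|}|c_w|$ over all words. The maximum is at least $\Lambda^{-4r}$, and $|c_w|\le2^{|w|}\Lambda^{1/2}$. Therefore
\begin{equation}\label{dominant}
|w|\le9r,\qquad|c_w|\ge\Lambda^{-4r},\qquad|c_{w'}|\le\Lambda^{|w'|-|w|}|c_w|\quad\text{for all words }w'.
\end{equation}
Write $w=\tilde\cD_0^{\,\beta_0}\cD_{b_1}\tilde\cD_0^{\,\beta_1}\cdots\cD_{b_n}\tilde\cD_0^{\,\beta_n}$ with $b_i\ge1$, and put $|\beta|=\sum_i\beta_i$.

Expand $f(x)=(y,\Phi_xX_a)$ in iterated It\^o integrals, which are mutually orthogonal. The kernel of $dB_{b_1}\cdots dB_{b_n}$ is
\begin{equation}
\phi(\tau)=\big(y,\,e^{\tau_0\tilde\cD_0}\cD_{b_1}e^{\tau_1\tilde\cD_0}\cdots\cD_{b_n}e^{\tau_n\tilde\cD_0}X_a\big),
\end{equation}
where the $\tau_i$ are the lengths into which the integration points divide $[0,x]$. This term contributes $\int\phi^2d\tau$ to $\langle\int_0^sf^2dx\rangle$, the integral being over the simplex $\sum_i\tau_i\le s$. On the simplex, Eq.~(\ref{dominant}) and the exponential series give
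\[
|\partial^\beta\phi-c_w|\le(e^{\Lambda s}-1)|c_w|\le|c_w|/2 .
\]
Put $\delta=s/(|w|+1)$. The finite difference of $\phi$ of order $\beta$ and step $\delta$ then has modulus at least $\delta^{|\beta|}|c_w|/2$ on the cube $[0,\delta]^{n+1}$. It involves only points of the simplex, with coefficients of total modulus $2^{|\beta|}$. Hence
\begin{equation}\label{phi}
\Big(\int\phi^2d\tau\Big)^{1/2}\ge(\delta/2)^{|w|+1}|c_w|\ge s^{21r}.
\end{equation}

Let $f_0$ be the part of $f$ which contains at most $60r$ stochastic integrations. The terms with $j$ integrations have a total mean square of at most $\Lambda e^{4x}(4x)^j/j!$. Thus
\begin{equation}\label{rem}
\Big\langle\int_0^s(f-f_0)^2dx\Big\rangle\le s^{60r}.
\end{equation}
The variable $Q=\int_0^sf_0^2dx$ is a polynomial of degree at most $120r$ in the Gaussian noise, and $\langle Q\rangle\ge s^{42r}$ by Eq.~(\ref{phi}). The theorem of Carbery and Wright \cite{CW} states that a Gaussian polynomial of degree at most $j$ obeys $\Prob\{|Q|\le\varepsilon\|Q\|_2\}\le Cj\varepsilon^{1/j}$. The constant does not depend on the number of variables, so the bound extends to iterated integrals by approximation in mean square.

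With $\varepsilon=s^{2r}$ we find $Q\ge s^{44r}$ except with probability $Crs^{1/60}\le1/4$. Markov's inequality for Eq.~(\ref{rem}) and the triangle inequality now give
\begin{equation}\label{half}
\Prob\Big\{\sum_{a\ge1}\int_0^s(y,\Phi_xX_a)^2dx\ge s^{46r}\Big\}\ge\frac12
\end{equation}
for every unit vector $y$.

Divide $[0,1]$ into $M$ windows of length $s$. We have $\Phi_{js+x}=\Phi_{js}\Phi'_x$, where $\Phi'$ is independent of the earlier windows and distributed like $\Phi$. Equation~(\ref{half}) applies conditionally in each window to the direction of $\Phi_{js}^Ty$, a vector of length at least $\Theta^{-2}$. For fixed $y$, the probability that $\Theta\le M$ and $\cC(y)^{1/2}<s^{25r}$ is therefore at most $2^{-M}$.

If $\Theta\le M$, the seminorm $\cC^{1/2}$ has Lipschitz constant at most $M^3$. The unit sphere of $\mathfrak g$ has a net of mesh $s^{29r}$ with at most $(3M^{29r})^{\Lambda^2}$ points. If $\cC^{1/2}\ge s^{25r}$ on the net, then $\cC^{1/2}\ge s^{26r}$ on the sphere. Consequently
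\begin{equation}
\Prob\{\lambda<M^{-52r}\}\le C\Lambda M^{-2}+(3M^{29r})^{\Lambda^2}2^{-M}\le1/M ,
\end{equation}
which is Eq.~(\ref{Clow}).

\section{The fourth moment}\label{Amom}

Cut $I$ into at most $L$ pieces with lengths between one and two. Let $\langle\cdots\rangle_j$ be the average conditioned on the first $j$ pieces, and put $d_j=\langle Y_I\rangle_j-\langle Y_I\rangle_{j-1}$. Then $\bar Y_I=\sum_jd_j$.

We have $Y_I=Y_{<j}+Y_{>j}+\zeta_j$, where the first two terms belong to the parts on either side of the $j$th piece. The remainder obeys the tail bound (\ref{add}) conditionally on those parts. Hence $d_j=\langle\zeta_j\rangle_j-\langle\zeta_j\rangle_{j-1}$ and $\|d_j\|_p\le Cr(\ln\Lambda+p)$. The choice $p=4+\ln L$ yields $\|\max_j|d_j|\,\|_4\le CK$.

Put $v_j=\langle d_j^2\rangle_{j-1}$. The sum $\sum_{i\ge j}\langle v_i\rangle_{j-1}$ is the conditional variance of $Y_I$, which equals that of $Y_{>j}+\zeta_j$. By Eq.~(\ref{moments}) it is almost surely at most $b^2$, where $b=C(\sigma\sqrt{|I|}+K)$. It follows that
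\begin{equation}
\Big\langle\Big(\sum_jv_j\Big)^2\Big\rangle\le2\sum_j\Big\langle v_j\sum_{i\ge j}\langle v_i\rangle_{j-1}\Big\rangle\le2b^4 .
\end{equation}
Burkholder's inequality \cite{Bur} states that $\langle(\sum_jd_j)^4\rangle\le C\langle(\sum_jv_j)^2\rangle+C\langle\max_jd_j^4\rangle$. This proves Eq.~(\ref{fourth}).

\section{A lower bound for the covariance matrix}\label{Avar}

For the Mello-Tomsovic model, Eq.~(\ref{Lang}) has the form
\[
du=\sum_a\hat X_a(u)\circ dB_a,\qquad d\tilde\Gamma_m=\sum_a\omega_{am}(u)\circ dB_a ,
\]
with smooth vector fields $\hat X_a$ and smooth functions $\omega_{am}$ on $U(N)$. There is no drift. The symplectic group acts transitively on $U(N)$ by orthonormalization, so by Eq.~(\ref{bracket}) the $\hat X_a$ and their brackets span every tangent space. Such a diffusion on a compact connected manifold has a unique stationary density $\rho$, which is smooth and positive. Its Poisson equation has a smooth solution for every smooth source of zero stationary mean \cite{Hor,IK}. Densities, integrals and divergences refer to the Haar measure.

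Put $j_a=\dv(\rho\hat X_a)$ and $\omega_a=\sum_mc_m\omega_{am}$. The It\^o drift of $\tilde\Gamma_m$ is $\frac12\sum_a\hat X_a\omega_{am}$, and its stationary mean is $2\alpha_m$. Integration by parts and stationarity give
\begin{equation}\label{parts}
4\alpha_m=-\sum_a\int j_a\,\omega_{am},\qquad\sum_a\int j_a\hat X_a\chi=0\quad\text{for every smooth }\chi .
\end{equation}
Choose $\chi$ from the Poisson equation such that $c\cdot\tilde\Gamma+\chi(u)-2x\,c\cdot\alpha$ is a martingale. Its quadratic variation and Eq.~(\ref{link}) yield
\[
2c^T\cA c=\sum_a\int\rho\,(\omega_a+\hat X_a\chi)^2 .
\]
Equation~(\ref{parts}) and the Schwarz inequality then imply
\begin{equation}\label{CS}
(4\,c\cdot\alpha)^2\le2c^T\cA c\;\sum_a\int j_a^2/\rho .
\end{equation}

The map $u(0)\mapsto u(x)$ has the Jacobian $\exp(-\sum_mm\tilde\Gamma_m)$. This is the Jacobian formula of the Iwasawa decomposition \cite{Hel} for the symplectic group. Hence $\dv\hat X_a=-\sum_mm\,\omega_{am}$. Using Eq.~(\ref{parts}) with $\chi=\ln\rho$ we obtain
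\begin{equation}\label{Fisher}
\sum_a\int j_a^2/\rho=\sum_a\int j_a(\hat X_a\ln\rho+\dv\hat X_a)=4\sum_mm\,\alpha_m .
\end{equation}
Equations~(\ref{CS}) and (\ref{Fisher}) prove Eq.~(\ref{TUR}). The first is a thermodynamic uncertainty relation \cite{BS}, and the second is the version for frames of the Fisher information identity of Ref.~\cite{BBP}. As a check, the equivalent channel model has $\alpha_m=m/[l^b(N+1)]$ and $\cA_{mn}=2\delta_{mn}/[l^b(N+1)]$ \cite{End}. These values satisfy the sum rules (\ref{rules}) and give equality in Eq.~(\ref{TUR}) for $c_m=m$.

\end{document}
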